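\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\e{\varepsilon}
\newcommand\W{\mathcal W}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A Weyl law for the Lane-Emden problem]{A Weyl law for the Morse index of positive solutions to the Lane-Emden problem in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic size, for large $p$, of the Morse index of the positive solutions of $-\Delta u=u^p$ with Dirichlet conditions in a smooth bounded planar domain. No energy bound and no nondegeneracy is assumed. If the energy diverges, the index is asymptotic to $\frac p{4\pi}\int u^{p-1}$. If the energy is bounded, the solutions have $k$ spikes, and Ianni, Luo and Yan placed their index in $[k,3k]$. We show that the optimal range is $[k,2k]$, and that in a domain with $g$ holes the index lies in $[2k-2g+1,2k]$ once $k$ is large.
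\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^2$ be a smooth bounded domain with $g\ge0$ holes, and let $p\ge2$. This paper concerns the solutions of the Lane-Emden problem
\begin{equation}\label{LE}
\begin{cases}
-\Delta u=u^p,\quad u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The \emph{Morse index} $m(u)$ and the \emph{augmented Morse index} $m_0(u)$ count the negative and the nonpositive Dirichlet eigenvalues of $-\Delta-pu^{p-1}$, respectively.

In convex domains the solution is now known to be unique \cite{CLPZZ,BCDT}, but other domains carry many solutions when $p$ is large. The best understood families are those with
\begin{equation}\label{energy}
\sup_p\,p\|\nabla u_p\|_2^2<\infty.
\end{equation}
By \cite{DIP,DGIP18,T}, a subsequence of such a family is a \emph{$k$-spike solution}. This means that it concentrates at $k$ distinct points, which form a critical point $\boldsymbol x_\infty$ of the Kirchhoff-Routh function
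\[
\Psi_k(\boldsymbol x)=\sum_jR(x_j)-\sum_{i\ne j}G(x_i,x_j).
\]
Here $G(x,y)=-\frac1{2\pi}\log|x-y|-H(x,y)$ is the Green function and $R(x)=H(x,x)$. Condition \eqref{energy} is automatic if $g=0$ \cite{KS,Ba}. It fails for some families in every domain with $g\ge1$, because there $k$-spike solutions exist for all $k$ \cite{EMP}.

The Morse index was computed for $k=1$ in \cite{DGIP19}. For general $k$, building on \cite{GILY}, Ianni, Luo and Yan \cite[Theorem 1.1]{ILY} proved that for large $p$
\begin{equation}\label{ILY}
k\le k+m(\boldsymbol x_\infty,\Psi_k)\le m(u_p)\le m_0(u_p)\le k+m_0(\boldsymbol x_\infty,\Psi_k)\le3k,
\end{equation}
where $m(\cdot,\Psi_k)$ and $m_0(\cdot,\Psi_k)$ count the negative and the nonpositive eigenvalues of $D^2\Psi_k$. A version for systems, at nondegenerate configurations, is in \cite{GP}. Formula \eqref{ILY} does not tell how large the index of $\Psi_k$ is, and it does not apply when \eqref{energy} fails. We address both points, beginning with the first.

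\begin{Thm}\label{th1}
There is $k_0=k_0(\Omega)$ such that every $k$-spike solution $u_p$ of \eqref{LE} satisfies, for large $p$,
\begin{align}
k\le m(u_p)\le m_0(u_p)\le2k&\qquad\text{for all }k\ge1,\label{range}\\
2k-2g+1\le m(u_p)\le m_0(u_p)\le2k&\qquad\text{if }k\ge k_0.\label{top}
\end{align}
For each $k$ there is a simply connected domain in which every integer in $[k,2k]$ is the Morse index of a $k$-spike solution. If $\Omega$ is a round annulus and $k\ge k_0$, then $m(u_p)=2k-1$ and $m_0(u_p)=2k$.
\end{Thm}

The upper bound is a short consequence of \eqref{ILY} and of the strict plurisubharmonicity of $\Psi_k$. That property appears in F\'ejoz and Wang \cite{FW}, and for $k=1$ it was used in \cite{DGIP19}. The main new assertion is the lower bound in \eqref{top}. It fixes the index up to an error which depends only on the topology, and it bounds the nullity by $2g-1$ however many spikes there are. For $g=0$ it says that $k<k_0$, in agreement with \cite{Ba}. Geometric conditions which force $k=1$ are given in \cite{GT,BT}.

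Without \eqref{energy} a solution need not have spikes, as the radial solution in an annulus shows. The quantity which replaces $2k$ is
\[
\W(u):=\frac p{4\pi}\int_\Omega u^{p-1}.
\]
It tends to $2k$ along a $k$-spike solution, and it stays bounded exactly when \eqref{energy} holds.

\begin{Thm}\label{th2}
Along any sequence of solutions of \eqref{LE} with $\W(u)\to\infty$,
\[
\frac{m(u)}{\W(u)}\to1\qquad\text{and}\qquad\frac{m_0(u)}{\W(u)}\to1.
\]
\end{Thm}

Together, the two theorems give a statement about all solutions.

\begin{Thm}\label{th3}
There is $C_\Omega>0$ with the following property. For every $\tau>0$ there is $p_\tau$ such that every solution of \eqref{LE} with $p\ge p_\tau$ satisfies
\[
(1-\tau)\W(u)-C_\Omega\le m(u)\le m_0(u)\le(1+\tau)\W(u).
\]
\end{Thm}

The number $\W(u)$ is Weyl's phase space volume for $-\Delta-pu^{p-1}$. Semiclassical theory does not apply, however, because the potential varies on the scale of its own wavelength. Indeed, by Theorem \ref{th1} the index of a $k$-spike solution may be only half of $\W$. What we show is that, when $\W$ is large, almost all of the mass is arranged in straight periodic chains, with mass $8\pi$ and two negative directions per period.

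Two questions remain open. We do not know whether $m(u)-\W(u)$ is bounded in the setting of Theorem \ref{th2}, nor whether the number $2g-1$ in \eqref{top} is optimal for $g\ge2$.

The paper is organized as follows.
\begin{itemize}
\item Section \ref{s2} lists the known results that we use.
\item Section \ref{s3} proves Theorem \ref{th1}. We start from Stieltjes' observation that a logarithmic equilibrium is the zero set of a solution of a linear second order equation. We turn the nonnegative directions of $D^2\Psi_k$ into meromorphic differentials, and we count these by an area argument.
\item Section \ref{s4} describes solutions with $\W\to\infty$. The stress-energy tensor is used in the spirit of \cite{SS}. The limit profiles are Stuart's vortices \cite{St}, which are recognized by their constant Schwarzian derivative as in \cite{EGLX}. Solutions of the Liouville equation which concentrate on a curve were constructed in \cite{KPV}.
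\item Section \ref{s5} computes the index of a piece of a chain.
\item Section \ref{s6} proves Theorems \ref{th2} and \ref{th3} by Dirichlet-Neumann bracketing, with a dyadic partition of the type used in \cite{BiS}.
\end{itemize}

We identify $\R^2$ with $\C$, write $d(x)=\dist(x,\partial\Omega)$, and omit the index of sequences. Positive constants that do not depend on this index are denoted by $c$ and $C$.

\section{Basic results}\label{s2}

\subsection{Known estimates for the Lane-Emden problem}

\begin{Thm}[{\cite[Theorem 1.1, Proposition 2.1 and its proof]{KS}}]\label{KS}
There are $\delta,C>0$, depending only on $\Omega$, such that every solution of \eqref{LE} satisfies
\[
u\le C,\qquad\int_\Omega u^p\le C,\qquad u^p(x)\le C\int_\Omega u^p\quad\text{if }d(x)<\delta.
\]
\end{Thm}

Set $V=pu^{p-1}$. Separating the cases $u\le\frac12$ and $u>\frac12$, we get
\begin{equation}\label{Vmu}
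c\,pu^p\le V\le2pu^p+p2^{1-p}.
\end{equation}
A similar comparison holds between $V$ and $pu^{p+1}$. Hence \eqref{energy} is equivalent to the boundedness of $\W$.

\begin{Thm}[\cite{DIP,DGIP18,T}]\label{spikes}
Assume \eqref{energy} and $p\to\infty$. Along a subsequence there is a critical point $\boldsymbol x_\infty=(x_{\infty,1},\dots,x_{\infty,k})$ of some $\Psi_k$, $k\ge1$, such that
\[
pu_p^p\rightharpoonup8\pi\sqrt e\sum_j\delta_{x_{\infty,j}}\ \text{ on }\overline\Omega,\qquad\|u_p\|_\infty\to\sqrt e,\qquad p\int_\Omega u_p^{p+1}\to8\pi ek.
\]
\end{Thm}

For these solutions $\int pu_p^p(\|u_p\|_\infty-u_p)\to0$. By \eqref{Vmu} also $\int V(\|u_p\|_\infty-u_p)\to0$. This and Theorem \ref{KS} give
\begin{equation}\label{far}
\W(u_p)\to2k,\qquad d(x_{\infty,j})\ge\delta\quad\text{for all }j.
\end{equation}
Conversely, every nondegenerate critical point of $\Psi_k$ is the concentration point of a $k$-spike solution \cite{EMP}.

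\subsection{Limit problems}
Let $U=-2\log(1+|x|^2/8)$. Up to translation and scaling, $U$ is the only solution of $-\Delta w=e^w$ in $\R^2$ with $e^w\in L^1$ \cite{CL}. We also need the following result.

\begin{Thm}[\cite{MR}]\label{MR}
Let $\phi:S^2\to S^2$ be holomorphic of degree $l\ge1$, with all its branch values on one great circle. Then $-\Delta-|\nabla\phi|^2$ has index $2l-1$ and nullity $3$.
\end{Thm}

\subsection{Quadratic forms and the Beurling transform}
For an open set $E$ let $\mathfrak q_E(v)=\int_E(|\nabla v|^2-Vv^2)$. Let $\ell^-(E)$ be the largest dimension of a subspace of $H^1_0(E)$ on which $\mathfrak q_E$ is negative definite. Let $\ell^+(E)=\ell^+(E;V)$ be the largest dimension of a subspace of $H^1(E)$ on which $\mathfrak q_E\le0$. Under partitions of $E$, the number $\ell^-$ is superadditive and $\ell^+$ is subadditive.

The Beurling transform $\mathcal B\sigma=\partial_z\big(\frac1{\pi z}*\sigma\big)$ is of weak type $(1,1)$. So Kolmogorov's inequality gives
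\begin{equation}\label{Kol}
\int_E|\mathcal B\sigma|^{1/2}\le C|E|^{1/2}\|\sigma\|_1^{1/2}.
\end{equation}
The same holds for finite measures $\sigma$, with $\mathcal B\sigma$ defined almost everywhere.

\section{The Morse index of multi-spike solutions}\label{s3}

\subsection{The Hessian of $\Psi_k$}
Let $\boldsymbol z=(z_1,\dots,z_k)$ be a critical point of $\Psi_k$. Define
\[
\rho=-4\pi\sum_jG_z(\cdot,z_j),\qquad L(z,\zeta)=-4\pi G_{z\zeta}=\frac1{(z-\zeta)^2}+4\pi H_{z\zeta},\qquad K(z,\zeta)=4\pi H_{z\bar\zeta}.
\]
By Schiffer's formula \cite{BS}, $K$ is the reproducing kernel of the space of holomorphic functions with norm $\|h\|^2=\frac1\pi\int_\Omega|h|^2$. The constant Laurent coefficient of $\rho$ at $z_i$ is $2\pi\partial_{z_i}\Psi_k=0$. Therefore
\begin{equation}\label{rho}
\rho=\frac1{z-z_i}+\kappa_i(z-z_i)+O(|z-z_i|^2)
\end{equation}
for some $\kappa_i\in\C$, and $A:=\rho'+\rho^2$ is holomorphic in $\Omega$. Differentiating once more, we find for $a\in\C^k$
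\[
\pi D^2\Psi_k(\boldsymbol z)[a,a]=\re\sum_{i,j}B_{ij}a_ia_j+\|\chi_a\|^2,\qquad\chi_a=\sum_j\bar a_jK(\cdot,z_j),
\]
where $B_{ij}=L(z_i,z_j)$ for $i\ne j$, and $B_{ii}=\kappa_i+4\pi H_{z\zeta}(z_i,z_i)$.

The Hermitian form $\|\chi_a\|^2$ is positive definite, since evaluations at distinct points are linearly independent. By Takagi's factorization there are complex linear coordinates $b_l$ in which $\|\chi_a\|^2=\sum|b_l|^2$ and $\sum B_{ij}a_ia_j=\sum\sigma_lb_l^2$, with $\sigma_l\ge0$. Consequently
\begin{equation}\label{Tak}
m(\boldsymbol z,\Psi_k)=\#\{l:\sigma_l>1\},\qquad m_0(\boldsymbol z,\Psi_k)=\#\{l:\sigma_l\ge1\}\le k.
\end{equation}
Let $\mathcal N$ be the complex span of the coordinate directions with $\sigma_l\le1$. Then $\dim_\C\mathcal N=k-m(\boldsymbol z,\Psi_k)$.

\begin{Lem}\label{psi}
There is a complex linear map $a\mapsto h_a$ from $\mathcal N$ to the span of the $K(\cdot,z_j)$, with $\|h_a\|\le\|\chi_a\|$, such that for $\psi=h_a+\sum_ja_jL(\cdot,z_j)$ the function
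\[
S:=\psi'+2\rho\psi
\]
is holomorphic in $\Omega$.
\end{Lem}

\begin{proof}
For $a\in\mathcal N$ and $a'\in\C^k$ we have $|\sum B_{ij}a'_ia_j|\le\|\chi_a\|\|\chi_{a'}\|$. Since $\langle h,\chi_{a'}\rangle=\sum a_i'h(z_i)$, the Riesz theorem gives $h_a$ with $h_a(z_i)=-(Ba)_i$ and $\|h_a\|\le\|\chi_a\|$. Then $\psi=a_i(z-z_i)^{-2}-\kappa_ia_i+O(|z-z_i|)$. By \eqref{rho}, the poles of $S$ cancel.
\end{proof}

The function $\psi$ has no residues. If $\phi$ is a local primitive of $\psi$, then
\begin{equation}\label{Phi}
\Phi:=\phi+4\pi\sum_ja_jG_\zeta(\cdot,z_j)\quad\text{satisfies}\quad d\Phi=h_a\,dz-\overline{\chi_a}\,d\bar z,\qquad\Phi=\phi\ \text{ on }\partial\Omega.
\end{equation}
When $\phi$ is single valued, Stokes' theorem therefore yields
\begin{equation}\label{area}
\frac1{2i}\int_{\partial\Omega}\bar\phi\,d\phi=\int_\Omega\big(|h_a|^2-|\chi_a|^2\big)\le0.
\end{equation}

\subsection{The estimate for large $k$}

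\begin{Prop}\label{KR}
There is $k_0$ such that, for $k\ge k_0$, every critical point $\boldsymbol z$ of $\Psi_k$ with $\min_jd(z_j)\ge\delta$ satisfies $m(\boldsymbol z,\Psi_k)\ge k-2g+1$.
\end{Prop}

\begin{proof}
Suppose that $\dim\mathcal N\ge2g$ for a sequence of such critical points with $k\to\infty$. We pass to subsequences freely.

\smallskip\noindent\emph{Step 1. The limit of $A/k^2$.}
Let $W=\frac{2\pi}k\sum G(\cdot,z_j)$. By Hopf's lemma there are $t_0\in(0,\delta/2)$ and $c_0\in(0,1)$ such that $\{d\le t_0\}$ is a tubular neighborhood of $\partial\Omega$ on which $c_0\le\nabla W\cdot\nabla d\le1/c_0$. By the minimum principle, $W\ge c_0t_0$ on $\{d\ge t_0\}$. On $\{d\le t_0\}$ the functions $\rho/k=-2W_z$ converge smoothly to a nowhere vanishing $\rho_\infty$. By the maximum principle, $A/k^2$ converges uniformly on $\overline\Omega$ to a holomorphic function $q$, and $q=\rho_\infty^2$ on $\{d\le t_0\}$.

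Along $\partial\Omega$ the form $\rho_\infty dz$ is imaginary and nonzero, and the tangent vector has total winding number $1-g$. By the argument principle, $q$ has $2g-2$ zeros. In particular $g\ge1$.

Put $t=c_0^2t_0/6$, so that $W\le c_0t_0/2$ on $\{d\le3t\}$. Let $\Omega'=\{d>2t\}$.

\smallskip\noindent\emph{Step 2. Compactness.}
Let $a\in\mathcal N$ satisfy
\begin{equation}\label{norm}
a_1=0,\qquad\int_{\Omega\setminus\Omega'}|\psi|^2=1.
\end{equation}
By Cauchy's estimates and the maximum principle, $S/k$ is locally bounded in $\Omega$. So it converges to a holomorphic function $S_\infty$.

Let $f$ be the multivalued holomorphic function with $f'/f=\rho$ and $|f|=e^{-kW}$. Then $(f^2\psi)'=f^2S$, and $f^2\psi$ vanishes at $z_1$. Hence
\begin{equation}\label{path}
|\psi(z)|\le Ck\int_{z_1}^z\Big|\frac{f(\zeta)}{f(z)}\Big|^2|d\zeta|
\end{equation}
along any path in $\{d\ge t\}$. If $t\le d(z)\le3t$, use a path of bounded length in $\{d\ge t_0\}$, followed by a segment normal to $\partial\Omega$. The first part of the integral is exponentially small, and the second is $O(1/k)$. Thus $\psi$ is bounded on $\{t\le d\le3t\}$, and
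\begin{equation}\label{conv}
\psi=\frac{S-\psi'}{2\rho}\to\frac{S_\infty}{2\rho_\infty}\quad\text{uniformly on }\partial\Omega'.
\end{equation}

\smallskip\noindent\emph{Step 3. The case $g\ge2$.}
Let $n_i$ be the multiplicities of the zeros of $q$, and suppose that $2r$ of them are odd. Join the zeros of odd multiplicity in pairs by $r$ disjoint smooth slits in $\Omega'$ which avoid the other zeros. Off the slits $q$ has a holomorphic square root, and $\sqrt q=\pm\rho_\infty$ near each boundary component.

For a holomorphic function $h$ put $\omega_h=h\,dz/(2\sqrt q)$. Consider the following linear conditions on $h$:
\begin{equation}\label{cond}
\begin{gathered}
h\text{ vanishes to order }\lfloor n_i/2\rfloor\text{ at the $i$-th zero of }q,\\
\omega_h\text{ has zero period around each slit}.
\end{gathered}
\end{equation}
There are $\sum\lfloor n_i/2\rfloor+r=g-1$ of them. If $\int_{\partial\Omega'}\omega_h=0$, then by the residue theorem one of them follows from the others. This is a period condition if $r\ge1$, and the highest order vanishing condition at one zero if $r=0$. We discard it.

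Now impose on $a\in\mathcal N$ the remaining $g-2$ conditions for $h=S$, the condition $a_1=0$, and the vanishing of the $g$ periods of $\psi\,dz$. These are $2g-1$ linear conditions. So they have a nonzero solution, which we normalize by \eqref{norm}. Its primitive $\phi$ is single valued. By \eqref{area} and Stokes' theorem in $\Omega\setminus\Omega'$,
\begin{equation}\label{neg}
\frac1{2i}\int_{\partial\Omega'}\bar\phi\,d\phi\le-1.
\end{equation}

By \eqref{conv}, $\omega_{S_\infty}$ has zero period on each component of $\partial\Omega'$. Hence $S_\infty$ satisfies all of \eqref{cond}, and $\omega_{S_\infty}=dF$ with $F$ holomorphic off the slits. At an endpoint $z_*$ of a slit we have $F'=O(|z-z_*|^{-1/2})$. The boundary values $F_\pm$ on a slit satisfy $dF_+=-dF_-$ and $\int dF_+=0$. So $F_++F_-$ is constant there, and the slit contributes $\int(\bar F_++\bar F_-)\,dF_+=0$ to Stokes' formula. By \eqref{conv}, the left side of \eqref{neg} thus converges to
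\[
\frac1{2i}\int_{\partial\Omega'}\bar F\,dF=\int_{\Omega'}|F'|^2\ge0.
\]
This is a contradiction.

\smallskip\noindent\emph{Step 4. The case $g=1$.}
We impose only \eqref{norm}. Now $\sqrt q$ is holomorphic and has no zeros on $\overline\Omega$. Moreover $\re(\sqrt q\,dz)=ds$, where $s$ is harmonic, has no critical points, and is constant on each boundary component. We take $s(z_1)=0$.

Since $W$ increases inward from both components, $\rho_\infty=\sqrt q$ near one of them and $\rho_\infty=-\sqrt q$ near the other. By \eqref{conv}, the period $\varpi$ of $\psi\,dz$ converges both to the period of $\omega_{S_\infty}$ and to its negative. Therefore $\varpi\to0$, and $\omega_{S_\infty}=dF$ with $F$ holomorphic in $\Omega$.

Let $\gamma$ be the gradient line of $s$ through $z_1$, parametrized so that $dz/ds=1/\sqrt q$. It joins the two boundary components and is transversal to the level sets of $d$ in $\{d\le t_0\}$. Consider $Y=k\sqrt q/\rho$ on $\gamma$ as a function of $\tau=ks$. The equation $\rho'+\rho^2=A$ becomes
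\[
\frac{dY}{d\tau}=1-(1+o(1))Y^2+O(1/k)Y,\qquad Y(0)=0.
\]
The limit equation has the solution $\tanh\tau$, and its equilibria $\pm1$ attract as $\tau\to\pm\infty$. So $Y/\tanh\tau\to1$ uniformly on $\gamma$. Since $\frac d{ds}\log|f|=k\re(1/Y)$, the function $\log|f|$ increases at rate at least $k/2$ as one leaves $z_1$ in either direction. By \eqref{path}, $\psi$ is bounded on $\gamma\cap\Omega'$.

Let $\phi$ be a primitive of $\psi$ in $\Omega\setminus\gamma$ which is bounded on $\partial(\Omega'\setminus\gamma)$. The functions $\phi$ and $\Phi$ of \eqref{Phi} agree on $\partial\Omega$, have the same constant jump $\pm\varpi$ across $\gamma$, and have the same increment along $\gamma$. Hence \eqref{area} holds with $\partial(\Omega\setminus\gamma)$ in place of $\partial\Omega$, and \eqref{neg} holds with $\partial(\Omega'\setminus\gamma)$ in place of $\partial\Omega'$. The two sides of the cut together contribute $O(|\varpi|)$. The rest converges to $\int_{\Omega'}|F'|^2\ge0$, and we again have a contradiction.
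\end{proof}

\subsection{The proof of Theorem \ref{th1}}

\begin{proof}[{\bf Proof of Theorem \ref{th1}}]
The bounds \eqref{range} follow from \eqref{ILY} and \eqref{Tak}. The bounds \eqref{top} then follow from \eqref{ILY}, \eqref{far} and Proposition \ref{KR}. In a round annulus the angular derivative of $u_p$ is a nonzero element of the kernel. So $m(u_p)<m_0(u_p)$, and \eqref{top} determines both numbers.

For the example, let $\Omega_1$ be the image of the unit disk under $\varphi(z)=z/(1-z^2/2)$, which is univalent for $|z|<\sqrt2$. Its Robin function satisfies
\[
2\pi R(\varphi(z))=-\log\big((1-|z|^2)|\varphi'(z)|\big)=|z|^2-\tfrac32\re z^2+O(|z|^4).
\]
It therefore has a nondegenerate saddle, while the Robin function of a disk has a nondegenerate minimum.

Join $k$ disks and $k$ copies of $\Omega_1$ in a row by thin channels, as in the dumbbell construction of \cite{EMP}. As the channels shrink, $H$ converges with all its derivatives, on compact subsets of the pieces, to the corresponding function of their disjoint union. So for points in different pieces, $\Psi_k$ converges to the sum of the Robin functions of those pieces. Choosing $j$ saddles and $k-j$ minima gives, for thin channels, a nondegenerate critical point of index $j$. By \cite{EMP} and \eqref{ILY}, there is a $k$-spike solution of index $k+j$ for each $j=0,\dots,k$.
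\end{proof}

\section{Asymptotic behavior of solutions with unbounded energy}\label{s4}

Fix a sequence of solutions with $\W(u)\to\infty$, and put $N=p\int_\Omega u^p$. By Theorem \ref{KS} and \eqref{Vmu},
\[
c\,\W\le N\le C\,\W,\qquad N\le Cp.
\]
In particular $p\to\infty$. It suffices to prove Theorem \ref{th2} along a subsequence.

\subsection{Global estimates}
The function $W=pu/N$ is the Green potential of a probability density which is bounded on $\{d<\delta\}$. Hence $|\nabla W|\le C$ on $\{d\le\delta/2\}$. As $u\le CW$, there is a small fixed $t>0$ such that $u\le\frac12$ on $\{d\le4t\}$. There $\Delta W$ is exponentially small in $p$. Along a subsequence, $W$ converges in $C^1(\{d\le3t\})$ to the Green potential $W_\infty$ of a probability measure carried by $\{d\ge4t\}$.

From now on we replace $u$ by $N^{-2/(p-1)}u(\cdot/N)$, which solves \eqref{LE} in $N\Omega$, and we extend it by zero. This does not change $m$, $m_0$ or $\W$, and $N^{2/(p-1)}\to1$. Set $\Omega_*=N\{d\ge3t\}$ and
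\[
\varrho=pu_z,\qquad\mu=pu^p,\qquad\sigma=\frac{p^2}{p+1}u^{p+1}\le C\mu.
\]
We also regard $\mu$ as a measure; its mass is at most $N$. By \eqref{Vmu}, $c\mu(E)\le\int_EV\le2\mu(E)+o(1)$ uniformly in $E$. The equation gives
\begin{equation}\label{stress}
\partial_{\bar z}\varrho=-\tfrac14\mu,\qquad\varrho\mu=\partial_z\sigma,\qquad\partial_{\bar z}(\varrho^2)=-\tfrac12\partial_z\sigma.
\end{equation}
Consequently
\[
q:=\varrho^2+\tfrac12\mathcal B\sigma
\]
is holomorphic in $N\Omega$.

On $N\{d\le3t\}$ both $\sigma$ and $\nabla\sigma$ are exponentially small, so $\mathcal B\sigma=O(1/N)$ on $N\{t\le d\le2t\}$. By the maximum principle, $q(N\cdot)$ converges uniformly on $\{d\ge t\}$. The limit equals $(\partial_zW_\infty)^2$ where $t\le d\le2t$, so it is not identically zero. Thus $|q|\le C$ and $|q'|\le C/N$ on $N\{d\ge2t\}$. Factoring out the boundedly many zeros of $q$, we also find $\theta>0$ such that, for $0<\lambda\le1$,
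\begin{equation}\label{small}
\{x\in\Omega_*:|q(x)|<\lambda\}\ \text{ is covered by $C$ balls of radius }CN\lambda^\theta.
\end{equation}

\begin{Lem}\label{growth}
We have $\mu(B_s(x))\le Cs$ for all $x\in\R^2$ and $s\ge1$. If $x\in\Omega_*$ and $1\le s\le tN$, then
\begin{equation}\label{avg}
s^{-2}\int_{B_s(x)}|\varrho^2-q|^{1/2}\le Cs^{-1/2},\qquad s^{-2}\int_{B_s(x)}|\varrho|\le C.
\end{equation}
\end{Lem}

\begin{proof}
Since $\mu(\R^2\setminus\Omega_*)\to0$, it is enough to treat $x\in\Omega_*$. Let $\Theta=\sup_{s\ge1}\mu(B_s(x))/s$. Apply \eqref{Kol} to the part of $\sigma$ in $B_{2s}(x)$, and estimate the kernel directly on the rest. This gives
\[
s^{-2}\int_{B_s(x)}|\mathcal B\sigma|^{1/2}\le C(\Theta/s)^{1/2}.
\]
For $2\le2s\le tN$, test the first equation of \eqref{stress} with a cutoff function. We obtain
\[
\mu(B_s(x))\le\frac Cs\int_{B_{2s}(x)}|\varrho|\le Cs(1+\Theta^{1/2}).
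\]
For larger $s$ we have $\mu(B_s(x))\le N\le Cs$. Hence $\Theta\le C(1+\Theta^{1/2})$, so $\Theta\le C$. All the claims follow.
\end{proof}

Let $\eta>0$ be a small constant, to be fixed in Section \ref{s6}. Call a square $Q$ \emph{heavy} if $\int_{3Q}V\ge\eta$, and \emph{light} otherwise. Here $3Q$ is the concentric square with three times the side. All our squares have side $s\in[1,CN]$.

\begin{Lem}\label{light}
Eventually every light square of side $s$ satisfies $s^2\sup_QV\le C\eta$, with $C$ independent of $\eta$.
\end{Lem}

\begin{proof}
Fix $\eta'\in(0,1]$ and suppose that $s^2V(x)\ge\eta'$ for some $x\in Q$. Let $y$ maximize $(s-|y-x|)^2V(y)$ over $B_s(x)$. Then $V(y)\ge\eta'/s^2\ge c\eta'/p^2$, so $y\in N\{d\ge4t\}$. For a small $c_1$, the ball $B$ with center $y$ and radius $c_1(\eta'/V(y))^{1/2}$ lies in $3Q\cap N\Omega$, and $V\le4V(y)$ on $B$.

In $B$ the function $w=p(u/u(y)-1)$ satisfies $w\le C$, $|\Delta w|\le CV(y)$ and $w(y)=0$. By Harnack's inequality, $w\ge-C$ on $\frac12B$. Therefore $\int_{3Q}V\ge c\eta'$.
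\end{proof}

\begin{Lem}\label{count}
There is $\vartheta>0$ such that eventually every grid of squares of side $s$ contains at most $C_\eta Ns^{-\vartheta}$ heavy squares.
\end{Lem}

\begin{proof}
A heavy square has $\mu(3Q)\ge\eta/4$. So the number in question is at most $C\min\{N,N^2/s^2\}$. This settles the cases where $s$ is bounded or $s\ge N^{4/7}$. Let $s\le N^{4/7}$ be large, put $r=3s$, and let $x$ be the center of a heavy square. Then $x\in\Omega_*$.

By \eqref{small} and Lemma \ref{growth}, at most $C(Ns^{-\theta/2}+s)$ heavy squares have $|q(x)|<r^{-1/2}$. Note that $s\le Ns^{-3/4}$. For the other heavy squares we claim that $\mu(B_{8r}(x))>r^{1/4}$. This bounds their number by $CNs^{-1/4}$ and finishes the proof.

Suppose that $\mu(B_{8r})\le r^{1/4}$, where all balls are centered at $x$. Write
\[
\varrho=\varrho_0+h,\qquad\varrho_0(z)=-\frac1{4\pi}\int_{B_{8r}}\frac{d\mu(\zeta)}{z-\zeta},
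\]
so that $h$ is holomorphic in $B_{8r}$. The mean of $|\varrho_0|$ on $B_{4r}$ is $O(r^{-3/4})$. On the same ball $|q-q(x)|\le Cr/N\le Cr^{-3/4}$. By \eqref{avg} and the Cauchy-Schwarz inequality, the mean of $|h^2-q(x)|^{1/2}$ on $B_{4r}$ is $O(r^{-3/8})$. This function is subharmonic, so $|h^2-q(x)|\le Cr^{-3/4}$ on $B_{2r}$. Hence $h=h_0(1+O(r^{-1/4}))$ there, for a constant $h_0$ with $|h_0|\ge r^{-1/4}$.

Let $\chi$ be a cutoff function equal to $1$ on $B_r$ and supported in $B_{2r}$. Then $|\int\chi h\,d\mu|\ge c\eta r^{-1/4}$. On the other hand, \eqref{stress} and symmetrization give
\[
\Big|\int\chi h\,d\mu\Big|\le\Big|\int\chi_z\sigma\Big|+\frac1{8\pi}\iint_{B_{8r}\times B_{8r}}\frac{|\chi(z)-\chi(\zeta)|}{|z-\zeta|}\,d\mu\,d\mu\le Cr^{-1/2}.
\]
This is impossible for large $r$.
\end{proof}

\subsection{Local limits}
In this subsection the origin is moved to an arbitrary point of $\Omega_*$, which may vary along the sequence. By Lemma \ref{growth}, the integrals of $\mu$, $V$ and $|\varrho|$ over any fixed unit ball are eventually bounded by a constant independent of the ball. By \eqref{stress}, a subsequence of $\varrho$ converges in $L^1_{loc}(\R^2)$.

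\begin{Lem}\label{blow}
Along a subsequence one of the following holds.
\begin{enumerate}
\item[(a)] $V\to0$ locally uniformly.
\item[(b)] $V\to e^w$ and $\varrho\to w_z$ locally uniformly, where $-\Delta w=e^w$ in $\R^2$.
\item[(c)] There are $M\in[1,C]$ and a nonempty locally finite set $\{y_j\}$, off which $V\to0$ and $\varrho\to Mw_z$ locally uniformly. Here $w$ is harmonic off $\{y_j\}$, and $w_z=-2/(z-y_j)+O(|z-y_j|)$ near $y_j$.
\end{enumerate}
In case \textup{(c)} there are local maxima $x_j\to y_j$ with $u(x_j)\to M$ and $\e_j:=V(x_j)^{-1/2}\to0$, such that
\begin{gather}
p\big(u(x_j+\e_j\,\cdot)/u(x_j)-1\big)\to U\quad\text{in }C^2_{loc}(\R^2),\label{b1}\\
V(x)\le C\e_j(\e_j+|x-x_j|)^{-3},\qquad u(x)\le u(x_j)+C/p,\label{b2}\\
s\varrho(x_j+sz)\to-2M/z\quad\text{in }C_{loc}(\C\setminus\{0\}),\quad\text{whenever }\e_j\ll s\ll1.\label{b3}
\end{gather}
The bounds \eqref{b2} hold on each fixed ball around $y_j$ whose double contains no other $y_i$.
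\end{Lem}

\begin{proof}
Suppose first that $V$ is locally bounded. Then $pu-pu(0)$ converges in $C^1_{loc}$. If (a) fails, $V(y)$ has a positive limit for some bounded sequence of points $y$, and then $u(y)\to1$. Passing to the limit in $V/V(y)=(u/u(y))^{p-1}$ gives (b).

Suppose now that $V$ is not locally bounded. We work in a large ball, and conclude by a diagonal argument. We use the usual selection of concentration points, by the doubling lemma \cite{PQS} and the classification \cite{CL}; compare \cite{DIP}. Each selected point carries $V$-mass $8\pi$, so the selection stops. It gives finitely many sequences of local maxima $x_j$ which satisfy \eqref{b1}, $\e_j\to0$ and $|x_i-x_j|/\e_j\to\infty$ for $i\ne j$, and
\begin{equation}\label{sel}
V\le C\big(\min_j|x-x_j|\big)^{-2},\qquad|\varrho|\le C\big(\min_j|x-x_j|\big)^{-1}.
\end{equation}
The second bound follows from the first, by the Cauchy integral formula and the local bounds on $\mu$ and $\varrho$. Let $M_j=\lim u(x_j)$. Since $V(x_j)\to\infty$, we have $M_j\ge1$.

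The mean $\bar u(r)$ of $u$ on $\partial B_r(x_j)$ satisfies
\[
-pr\bar u'(r)=\frac1{2\pi}\mu(B_r(x_j))\ge\frac72u(x_j)\qquad\text{for }r\ge C\e_j.
\]
By \eqref{sel}, $pu$ has bounded oscillation on these circles as long as $r\le\frac12\min_{i\ne j}|x_i-x_j|$. In this range $p(u/u(x_j)-1)\le C-\frac72\log(1+r/\e_j)$, which gives \eqref{b2}.

Assume that several $x_j$ have the same limit. Let $s\to0$ be the least distance between two of them, say $x_1$ and $x_2$. Let $b_j$ be the finite limits of $(x_j-x_1)/s$. By \eqref{b2} and the gradient bound in \eqref{sel}, $s^2V(x_1+s\,\cdot)\to0$ off these points. So $s\varrho(x_1+s\,\cdot)$ converges there to a holomorphic function. By \eqref{sel} this limit has simple poles and vanishes at infinity. By \eqref{b1} and \eqref{b2}, the mass of $\mu$ at $b_j$ is $8\pi M_j$. The limit is therefore $-2\sum M_j/(z-b_j)$.

Integrate the last equation of \eqref{stress} over a small disk around $b_i$, and use $\sigma\le CV$ on its boundary. We find that the square of the limit has no residue at $b_i$, that is, $\sum_{j\ne i}M_j/(b_i-b_j)=0$. This fails at a vertex of the convex hull of the $b_j$. So the limits $y_j$ are distinct.

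The same reasoning at scales $\e_j\ll s\ll1$ gives \eqref{b3} with $M_j$ in place of $M$. At scale $1$ it shows that $V\to0$ off $\{y_j\}$, and that the limit of $\varrho$ equals $-2M_j/(z-y_j)+O(|z-y_j|)$ near $y_j$.

Finally, fix $y\notin\{y_j\}$. Integrating \eqref{b3} gives $p(u(x_j)-u(y))=(4M_j+o(1))\log(1/\e_j)$. Since $\frac2p\log(1/\e_j)\to\log M_j$, we get $u(y)\to M_j(1-2\log M_j)$. This expression is strictly decreasing in $M_j\ge1$, so all the $M_j$ are equal.
\end{proof}

\begin{Lem}\label{unit}
For each $C_1>0$ there is $C$ such that eventually $\ell^+(Q;C_1V)\le C$ for all heavy unit squares $Q$.
\end{Lem}

\begin{proof}
It suffices to bound $\ell^+$ along some subsequence of an arbitrary sequence of such squares. By Lemma \ref{blow} we may assume that $V\le C+C\sum_{j=1}^J\e_j(\e_j+|x-x_j|)^{-3}$ on $Q$, with $J$ fixed.

Functions of mean zero on $Q$ extend linearly to compactly supported functions with comparable Dirichlet integral. The embedding of $H^1(S^2)$ into $L^2(\R^2,(1+|x|)^{-3}dx)$ is compact. So, by scaling, for every $\tau>0$ the inequality
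\[
\int\e_j(\e_j+|x-x_j|)^{-3}v^2\le\tau\int|\nabla v|^2
\]
holds on a subspace whose codimension depends only on $\tau$. The same is true for $\int_Qv^2$. It remains to take $\tau$ small.
\end{proof}

For $0\le b\le1$ and $z=x+iy$ set
\[
w_b=-2\log(\cosh x-b\cos y),\qquad V_b=\frac{2(1-b^2)}{(\cosh x-b\cos y)^2}.
\]
For $b<1$ we have $-\Delta w_b=V_b$, and $V_b$ has mass $8\pi$ in each period strip. Also $V_b\le Ce^{-2|x|}$ for $|x|\ge1$, uniformly in $b$. Similarities of the plane act on solutions through the scaling of the equation. They preserve $\ell^\pm$ and the integrals of $V$.

\begin{Prop}\label{chain}
Assume that $|q(0)|\ge\lambda>0$. In cases \textup{(b)} and \textup{(c)} of Lemma \ref{blow}, there is a fixed similarity, with ratio between $1/C_\lambda$ and $C_\lambda$, after which
\[
e^w=V_b\ \text{ with }b<1\ \text{ in case \textup{(b)}},\qquad w=w_1+\mathrm{const}\ \text{ in case \textup{(c)}}.
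\]
\end{Prop}

\begin{proof}
In both cases $A=\frac14w_z^2-\frac12w_{zz}$ is entire. The integrals of $|w_z|$ and the masses of $\Delta w$ over unit balls are uniformly bounded. Locally, $w_{zz}$ is the Beurling transform of a measure of bounded mass plus a bounded holomorphic function. By \eqref{Kol}, the integrals of $|A|^{1/2}$ over unit balls are then uniformly bounded. Since $|A|^{1/2}$ is subharmonic, $A$ is bounded, hence constant.

The function $F=e^{-w/2}$ is smooth and nonnegative on $\R^2$, and $F_{zz}=AF$. If $A=0$, then $F=\alpha|z|^2+\re(\gamma z)+\beta$, and $w_z\to0$ at infinity. If $A\ne0$, a rotation and a dilation make $A=\frac14$. Then $F=\alpha e^x+\beta e^{-x}+\re(\gamma e^{iy})$ with $\alpha,\beta\ge0$. In case (b) we have $4\alpha\beta>|\gamma|^2$, because $\Delta w<0$. In case (c) we have $4\alpha\beta=|\gamma|^2>0$, because $F$ has a zero. After a translation, $F$ is therefore a multiple of $\cosh x-b\cos y$, with $b$ as claimed.

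In all these cases, in the original coordinates, the mean of $|w_z|$ on $B_s$ tends to $2|A|^{1/2}$ as $s\to\infty$. By \eqref{avg}, $4M^2|A|=\lim|q(0)|$, where $M=1$ in case (b). Thus $c\lambda\le|A|\le C$. This excludes $A=0$ and bounds the dilation.
\end{proof}

\section{Estimates for the linearized operator}\label{s5}

\subsection{The operator near one spike}
Consider case (c) in the coordinates of Proposition \ref{chain}. Put the origin at some $x_j$ and write $\e=\e_j$. Set $\hat w=pu/M$ and $\beta=\frac2{p-1}\hat w$. By Lemma \ref{blow}, the following hold on $B_2$.
\begin{enumerate}
\item[(H1)] $0\le V\le C\e(\e+|z|)^{-3}$, and $\e^2V(\e\,\cdot)\to e^U$ locally uniformly.
\item[(H2)] The functions $\hat w_x$, $\hat w_y$ and $Z=x\hat w_x+y\hat w_y+\beta$ solve $\Delta v+Vv=0$. Moreover $\nabla\hat w(0)=0$, the matrix $D^2\hat w(0)$ is invertible, and $0<\beta\le2+o(1)$.
\item[(H3)] Locally uniformly off the origin, $\nabla\beta\to0$ and
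\[
\hat w_z\to\partial_zw_1=-2\Big(\frac1z+\frac z{12}+O(z^3)\Big),\qquad s\hat w_z(sz)\to-\frac2z\quad\text{if }\e\ll s\ll1.
\]
\end{enumerate}
These properties also hold for $V=V_b$ as $b\to1$, with $\hat w=w_b$, $\beta=2$ and $\e=V_b(0)^{-1/2}$.

\begin{Lem}\label{spike}
Assume \textup{(H1)--(H3)}. Eventually the Dirichlet problem for $-\Delta-V$ in $B_1$ has exactly one negative eigenvalue and no kernel. For harmonic $v\in H^1(B_1)$, let $Jv$ be the solution of $(\Delta+V)Jv=0$ with the same trace as $v$. Then, uniformly in $v$,
\begin{equation}\label{DtN}
\mathfrak q_{B_1}(Jv)=\int_{B_1}|\nabla v|^2-\Pi(\nabla v(0))+o(1)\|v\|_{H^1}^2,\qquad\Pi(\xi)=\frac{2\pi\xi_1^2}{1+\frac1{12}}+\frac{2\pi\xi_2^2}{1-\frac1{12}}.
\end{equation}
\end{Lem}

\begin{proof}
\emph{Step 1. An a priori estimate.}
We use a weighted blow-up argument of the kind found in \cite{CLin}. Let $\e\ll s\le1$, and let $\Delta v+Vv=0$ in $B_s$. Rescale $B_s$ to $B_1$ and keep the notation, so that still $\e\to0$. By (H2) we can write
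\[
v=\alpha_0Z+\alpha\cdot\nabla\hat w+\tilde v,\qquad\tilde v(0)=0,\quad\nabla\tilde v(0)=0.
\]
We claim that eventually
\begin{equation}\label{apriori}
|\alpha_0|+|\alpha|+\sup_{B_1}\frac{|\tilde v|}{(\e+|z|)^{3/2}}\le C\sup_{\partial B_1}|v|.
\end{equation}
If not, we may assume that the left side equals $1$ and that $\sup_{\partial B_1}|v|\to0$.

By (H1), $\|\Delta\tilde v\|_2^2\le C\e$. So $\tilde v$ is uniformly $o(1)$-close to the harmonic extension $h$ of its trace. Since $|h|\le|z|^{3/2}+o(1)$, the Fourier coefficients of $\tilde v|_{\partial B_1}$ of orders $0$ and $\pm1$ tend to zero. By (H2) and (H3), on $\partial B_1$ the function $Z$ is bounded and has mean at most $-2+o(1)$. The functions $\hat w_x,\hat w_y$ have mean $o(1)$ there, and their first harmonics have linearly independent limits. Hence $\alpha_0\to0$, then $\alpha\to0$, and so $\tilde v\to0$ uniformly.

The supremum on the left of \eqref{apriori} thus tends to $1$, and it is attained at points $z_*\to0$. Put $r=\e+|z_*|$ and pass to the limit in $r^{-3/2}\tilde v(r\,\cdot)$. If $\e/r\to0$, the limit is a nonzero harmonic function on $\C\setminus\{0\}$ bounded by $|z|^{3/2}$. No such function exists.

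Otherwise, after a dilation, the limit is a nonzero entire solution of $\Delta v+e^Uv=0$. It grows at most like $|z|^{3/2}$ and vanishes at $0$ together with its gradient. The regular solution in the Fourier mode $l\ge0$ is $|z|^l\big(l+1-\frac{2|z|^2}{8+|z|^2}\big)$. The conditions at $0$ exclude $l=0,1$, and the growth excludes $l\ge2$. This proves \eqref{apriori}.

\smallskip\noindent\emph{Step 2. The Dirichlet index.}
By Step 1 there is $s_0>\sqrt8$ such that eventually there is no Dirichlet kernel on any $B_s$ with $s_0\e\le s\le1$. So the index does not depend on $s$ in this range. On $B_{s_0}$, which corresponds to a spherical cap larger than a hemisphere, $-\Delta-e^U$ has index $1$ and no kernel. The first assertion now follows from (H1).

\smallskip\noindent\emph{Step 3. Proof of \eqref{DtN}.}
Take a bounded sequence of harmonic functions $v$ in $H^1(B_1)$, with weak limit $v_\infty$. Suppose that $Jv$ is bounded on $\partial B_{1/2}$. Use \eqref{apriori} in $B_{1/2}$, and elliptic estimates in the remaining annulus, where $V\to0$. Then a subsequence of $Jv$ converges off the origin to a harmonic function with the trace of $v_\infty$ and of the form
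\[
\re\Big(\frac az+\frac{az}{12}\Big)+\mathrm{const}+O(|z|^2),\qquad a\in\C.
\]
A function of this form with zero trace vanishes identically. So $Jv$ is indeed bounded on $\partial B_{1/2}$: otherwise, dividing by its maximum modulus there would produce a nonzero limit with zero trace.

Comparing first harmonics gives $\nabla v_\infty(0)=(\frac{13}{12}\re a,\frac{11}{12}\im a)$. The function $Jv-v$ vanishes on $\partial B_1$, and near $\partial B_1$ it converges in $H^2$ to $\re(a/z-\bar az)$. Therefore
\[
\mathfrak q_{B_1}(Jv)-\int_{B_1}|\nabla v|^2=\int_{\partial B_1}v\,\partial_\nu(Jv-v)\to-\Pi(\nabla v_\infty(0)).
\]
Since the sequence $v$ was arbitrary, \eqref{DtN} holds uniformly.
\end{proof}

\subsection{The index of a chain}
Let $R_T=(-T,T)\times(-\pi,(2n-1)\pi)$. This rectangle contains $n$ periods.

\begin{Prop}\label{block}
For each $n$ there is $T_0$ with the following property. If $T\ge T_0$, every sequence as in Proposition \ref{chain}, written in the coordinates given there, eventually satisfies
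\[
\ell^-(R_T)\ge2n-1,\qquad\ell^+(R_T)\le2n+4.
\]
\end{Prop}

\begin{proof}
We first show, for each limit profile separately, that for large $T$
\begin{equation}\label{sharp}
\ell^-(R_T)\ge2n-1,\qquad\ell^+(R_T)\le2n+2.
\end{equation}

\smallskip\noindent\emph{Step 1. Chains of spikes.}
Assume (H1)--(H3) at points converging to $2\pi ij$, $0\le j<n$, and assume that $V\to0$ elsewhere. Split each function into a part supported in the $n$ unit disks around these points and a part which solves the equation in these disks. The splitting is $\mathfrak q$-orthogonal. By Lemma \ref{spike}, the first part contributes exactly $n$ to $\ell^\pm$. The second part is governed, up to a perturbation of norm $o(1)$, by the form
\[
\mathfrak q^*(v)=\int_{R_T}|\nabla v|^2-\sum_j\Pi(\Lambda_jv),\qquad\Lambda_jv=\frac1\pi\int_{B_1(2\pi ij)}\nabla v.
\]
Hence eventually $\ell^-(R_T)\ge n+\ell^-(\mathfrak q^*)$ and $\ell^+(R_T)\le n+\ell^+(\mathfrak q^*)$.

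Let $\mathcal G_T$ be the Gram matrix of the $2n$ components of the $\Lambda_j$ for the Dirichlet norm, on $H_0^1(R_T)$ or on $H^1(R_T)/\R$. On either space, $\mathfrak q^*$ has the same index and nullity as the matrix $\Pi^{-1}-\mathcal G_T$, where $\Pi$ acts blockwise. By separation of variables, $\mathcal G_T$ converges as $T\to\infty$ to the Gram matrix $\mathcal G$ of the infinite strip.

We compute $\mathcal G$ by the method of images. In the whole plane, a unit disk contributes $\frac1{2\pi}\mathrm{Id}$ with itself, and $\frac1{2\pi h^2}\mathrm{diag}(1,-1)$ with a disk at vertical distance $h$. Also $\sum_{j\ne0}(2\pi j)^{-2}=\frac1{12}$. So $2\pi(\Pi^{-1}-\mathcal G)$ acts as $\mathcal D$ on the horizontal components and as $-\mathcal D$ on the vertical ones, where
\[
(\mathcal Da)_l=\sum_{j\in\mathbb Z\setminus\{l\}}\frac{a_l-a_j}{4\pi^2(l-j)^2}.
\]
Here $a$ is extended by reflection to a $2n$-periodic sequence. In the Neumann case the horizontal components are extended evenly and the vertical ones oddly. In the Dirichlet case the parities are exchanged.

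The operator $\mathcal D$ is nonnegative, and its kernel consists of the constants. So $\Pi^{-1}-\mathcal G$ has $n-1$ negative eigenvalues in the Dirichlet case, and $n+1$ nonpositive eigenvalues in the Neumann case. Counting also the constant function in the latter case, we get \eqref{sharp} for all $T$ above a threshold depending only on $n$. For each such $T$, this also proves \eqref{sharp} for $V_b$ with $b$ close to $1$.

\smallskip\noindent\emph{Step 2. Smooth chains.}
Let $b<1$. The double of the infinite strip is a cylinder of circumference $4\pi n$, which is conformally a twice punctured sphere. On it $V_b=|\nabla\phi|^2$, where $\phi$ is a M\"obius transform of $e^z$. The map $\phi$ has degree $2n$ and two branch values. By Theorem \ref{MR}, the nullity is $3$ for all $b$. So the index and the nullity among even functions, and among odd functions, do not depend on $b$.

For $b=0$ the variables separate. The operator $-\partial_x^2-2\cosh^{-2}x$ has the single negative eigenvalue $-1$ and the bounded null solution $\tanh x$. The vertical frequencies are $l/(2n)$. Thus the Dirichlet problem on the strip has index $2n-1$, while the Neumann problem has index $2n$ and nullity $2$.

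Since $V_b$ decays exponentially, the Dirichlet and the Neumann eigenvalues of $-\Delta v=\lambda V_bv$ on $R_T$ converge to those of the strip. This gives \eqref{sharp} for $V_b$ and large $T$. For fixed $T$, the inequalities persist under uniformly small changes of the potential.

\smallskip\noindent\emph{Step 3. Uniformity.}
By Steps 1 and 2 and the compactness of $[0,1]$, there are finitely many numbers $T'$, as large as we wish, such that each of our sequences eventually satisfies \eqref{sharp} on one of the rectangles $R_{T'}$. Let $T_0$ be the largest of them, and let $T\ge T_0$.

Clearly $\ell^-(R_T)\ge\ell^-(R_{T'})$. On the two rectangles which form $R_T\setminus R_{T'}$ we have $V\le Ce^{-2|x|}+o(1)$. On each of them, the weighted Poincar\'e inequality $\int e^{-2(|x|-T')}v^2\le C_n\int|\nabla v|^2$ holds for functions of weighted mean zero. So each eventually has $\ell^+\le1$, provided the numbers $T'$ were chosen large. Hence $\ell^+(R_T)\le2n+4$.
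\end{proof}

\section{The proof of Theorems \ref{th2} and \ref{th3}}\label{s6}

\begin{proof}[{\bf Proof of Theorem \ref{th2}}]
We keep the setting of Section \ref{s4}. For a rectangle $P$ with sides at least $T$, let $P^-=\{x\in P:\dist(x,\partial P)>T/4\}$. A bi-Lipschitz reflection across $\partial P$ extends functions from the outer $T/2$-neighborhood of $P$ to $P\setminus P^-$. It increases the Dirichlet integral by at most an absolute factor $C_1$.

By Lemma \ref{light} and Poincar\'e's inequality, we can fix $\eta$ so that $\ell^+(Q;C_1V)\le1$ for light squares. With Lemma \ref{unit} this gives
\begin{equation}\label{term}
\ell^+(Q;C_1V)\le C\quad\text{if $Q$ is light or has side }1.
\end{equation}

Let $n$ be a large power of $2$. Let $T$ be a power of $2$ which is large in terms of $n$, and put $L=nT$. Constants $C$ below depend on neither $n$ nor $T$.

Choose a square $Q_0\supset N\Omega$ whose side is a power of $2$ comparable to $N$. Call its dyadic subsquares of side $L$ \emph{cells}. For a cell $Q$, let $Q^{(j)}=\{x\in Q:\dist(x,\partial Q)\ge jT\}$. By averaging over translations of $Q_0$, we may assume that
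\begin{equation}\label{grid}
\sum_{\text{cells }Q}\int_{Q\setminus Q^{(7)}}V\le\frac{CN}n.
\end{equation}
Call a cell \emph{good} if it is heavy and $|q|\ge n^{-1/\theta}$ at its center.

\smallskip\noindent\emph{Step 1. Rectangles along the chains.}
We claim that eventually each good cell $Q$ contains a set $P$, either empty or a rectangle in $Q^{(1)}$ with sides at least $T$, such that
\begin{equation}\label{P}
\ell^-(P)\ge\Big(1-\frac Cn\Big)\frac1{4\pi}\int_PV,\qquad\ell^+(P)\le\Big(1+\frac Cn\Big)\frac1{4\pi}\int_PV,\qquad\int_{Q^{(7)}\setminus P^-}V\le1.
\end{equation}
It is enough to find $P$ along a subsequence of an arbitrary sequence of good cells. Apply Lemma \ref{blow} at their centers. In case (a) take $P=\emptyset$.

In the other cases, Proposition \ref{chain} gives a chain with an axis $\Gamma$ and a period between $1/C_n$ and $C_n$. The mass of $V$ in the part of $Q$ at distance at least $T/2$ from $\Gamma$ is at most $C_nL^2e^{-T/C_n}+o(1)\le1$. If $\Gamma$ misses $Q^{(6)}$, take $P=\emptyset$.

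If $\Gamma$ meets $Q^{(6)}$, the segment $\Gamma\cap Q^{(3)}$ has length at least $6T$. Shorten it by at most $T/2$ at each end, so that it consists of whole blocks of $n$ periods, positioned as in Proposition \ref{block}. Let $P$ be the rectangle with this axis and with half-width $T$. Then $P^-$ contains all points of $Q^{(7)}$ within distance $T/2$ of $\Gamma$. Each block has mass $8\pi n+O(1)$. So \eqref{P} follows from Proposition \ref{block} by bracketing.

\smallskip\noindent\emph{Step 2. The remaining mass.}
Set $E=Q_0\setminus\bigcup\overline P$ and $E^+=Q_0\setminus\bigcup P^-$.

Every light cell lies in a maximal light dyadic square, whose parent is heavy. By Lemma \ref{count} there are at most $CNL^{-\vartheta}$ such maximal squares, and each has mass less than $\eta$. By \eqref{small} and Lemma \ref{growth}, the heavy cells that are not good have total mass at most $C(N/n+L)$. There are at most $CNL^{-\vartheta}$ good cells, and for these we use \eqref{grid} and \eqref{P}. If $T$ is large, then eventually
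\begin{equation}\label{rest}
\int_{E^+}V\le\frac{CN}n.
\end{equation}

\smallskip\noindent\emph{Step 3. The remaining index.}
Starting from $Q_0$, divide a dyadic square into four whenever it has side larger than $1$, meets $E$, and either is heavy or meets some $P^-$. The undivided squares that meet $E$ cover $E$, lie in $E^+$, and satisfy \eqref{term}.

Each $v\in H^1(E)$ has an extension $\tilde v$ to $E^+$ with $\int_{E^+}|\nabla\tilde v|^2\le C_1\int_E|\nabla v|^2$. Summing over the undivided squares that meet $E$, we get
\[
C_1\mathfrak q_E(v)\ge\sum_Q\int_Q\big(|\nabla\tilde v|^2-C_1V\tilde v^2\big).
\]
So $\ell^+(E)$ is at most $C$ times the number of divided squares. These are of three kinds.
\begin{itemize}
\item Heavy squares of side larger than $n$. By Lemma \ref{count} there are at most $CNn^{-\vartheta}$ of them.
\item Heavy squares of side at most $n$ that meet $E$. For these, $3Q$ misses every $P^-$. By \eqref{rest} there are at most $CN/n$ of each side, hence at most $CN(\log n)/n$ in all.
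\item Light squares that meet both $E$ and some $P^-$. They have side at least $T/8$. They lie in good cells, because a dyadic square containing a good cell is heavy. So there are at most $Cn^2NL^{-\vartheta}$ of them, which is less than $N/n$ for large $T$.
\end{itemize}
We may assume $\vartheta<1$. Then $\ell^+(E)\le CNn^{-\vartheta}$.

\smallskip\noindent\emph{Step 4. Conclusion.}
The rectangles $P$ are disjoint and lie in $N\Omega$. Hence
\[
\sum_P\ell^-(P)\le m(u)\le m_0(u)\le\sum_P\ell^+(P)+\ell^+(E).
\]
Recall that $N\le C\W$. By \eqref{P}, \eqref{rest} and Step 3, eventually both $m(u)$ and $m_0(u)$ differ from $\W$ by at most $Cn^{-\vartheta}\W$. Since $n$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th3}}]
Take $C_\Omega=\max\{k_0,2g-1\}$. Suppose that for some $\tau$ the conclusion fails along a sequence with $p\to\infty$. By Theorem \ref{th2}, $\W$ is bounded along this sequence. By Theorem \ref{spikes} and \eqref{far}, a subsequence is a $k$-spike solution with $\W\to2k$. Theorem \ref{th1} then gives $2k-C_\Omega\le m(u)\le m_0(u)\le2k$ for large $p$, which is a contradiction.
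\end{proof}

\end{document}
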